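# Exact Throughput Asymptotics of Multiuser Multiantenna Cognitive Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known bounds on the sum throughput of an $n$-user cognitive uplink with short-term constraints identify its growth rate but leave a gap of order $\log\log n$. This paper determines the throughput up to a vanishing error. The secondary base station has $m$ antennas, each secondary user has $t$ antennas, and the primary imposes $K\ge t$ interference constraints. With $d=K-t+1$ and a common interference tolerance, we show that the maximum average *uplink* throughput is
$$\frac{m}{d+1}\log n+c_0+c_1n^{-1/(d+1)}+o\big(n^{-1/(d+1)}\big),$$
and we give $c_0$ and $c_1$ in closed form. For $t>1$ this also supplies a converse left open by Li and Nosratinia. For unequal tolerances, which may vanish with $n$, a threshold beamforming rule comes within $o(1)$ of the maximum whenever the maximum tends to infinity. The *downlink* throughput is likewise found up to $o(1)$. In both cases we obtain the optimal tradeoff between throughput and interference.

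## I. Introduction

In underlay spectrum sharing, a secondary network may use a licensed band provided that each primary receiver sees no more than a prescribed interference power. A large secondary population makes this requirement easier to meet, because in every fading block some users have weak channels to all primary receivers.

Li and Nosratinia [1] quantified this effect. For $n$ single-antenna users, $m$ base station antennas and $K$ constraints, they proved
$$\frac{m}{K+1}\log n-O(1)\le \mathcal R^{opt}_{mac}\le \frac{m}{K+1}\log n+O(\log\log n).$$
For users with $t\le K$ antennas they showed how to reach the growth rate $\frac{m}{K-t+2}\log n$, without a converse. These results do not say whether their scheduler is within a constant of the optimum, or how much is gained by using the direct channels.

This paper answers those questions by computing the optimum itself. The results are summarized below, with $d=K-t+1$.

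- **Secondary uplink (MAC):** Let each user have power $\rho$ and each constraint have tolerance $\Gamma$. Then
$$\mathcal R^{opt}_{mac}=m\log s-\mathcal R_I+\frac{\kappa+o(1)}{s},\qquad s=\frac{d+1}{m}\left[n\rho\binom{m+d}{d+1}\binom Kd\Big(\frac{K\Gamma}{d}\Big)^{d}\right]^{\frac1{d+1}},$$
where $\mathcal R_I$ is the loss due to the primary signal and $\kappa$ is explicit (Theorem 3). With a suitable $s$, the first two terms hold for arbitrary tolerances and are attained by a threshold rule (Theorems 1 and 2). Only the $d$ largest tolerances affect the growth rate (Corollary 1).

- **Secondary downlink (broadcast):** The maximum throughput is found within $O(\log\log n/\log n)$, uniformly in the tolerances (Theorem 4). If they decay as $(\log n)^{-q}$ with $0<q<1$, the optimal growth is $\big(m-q\min(m,K)\big)\log\log n$. For $m>K$ this exceeds the rate $m(1-q)\log\log n$ achieved in [1].

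Several other works are related. Jamal et al. [3] obtain sum-rate scaling in probability for a single constraint. Li and Nosratinia [2] later proposed a two-step scheduler that also uses the direct channels, and studied its growth rate and interference tradeoff. Zhang et al. [4] derive optimal power control by Lagrangian methods, and Nekouei et al. [5] give scaling laws under long-term constraints. Our downlink argument builds on opportunistic beamforming [6], on the constant-term analysis of ordinary broadcast channels in [7], and on the use of multiple antennas to avoid primary receivers [8].

The uplink analysis borrows three ideas. First, for $t=1$ scheduling resembles a random multidimensional knapsack problem. Schilling [9] found the growth of such problems for uniform coefficients, and Meanti et al. [10] analyzed them by Lagrangian relaxation. Second, the eigenvalue law that we need for $t>1$ is a polynomial ensemble of derivative type [11]; see [12] for differences of Wishart matrices. Third, the term $\kappa/s$ includes the bias of a sample-average optimization [13], which we treat with the convexity lemma of [14]. Since only a vanishing fraction of the users contribute, we prove the required estimates directly.

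We use the following notation: $x^+=\max(x,0)$, $|\cdot|$ is the Euclidean or Frobenius norm, and logarithms are natural. The $r$th elementary symmetric polynomial of $\epsilon=(\epsilon_1,\dots,\epsilon_K)$ is $e_r=e_r(\epsilon)$, with $e_r=0$ for $r>K$, and $\bar\epsilon=\max_j\epsilon_j$. Constants in $O(\cdot)$ depend only on the fixed parameters of Section II.

The paper is organized as follows. Section II gives the model. Sections III and IV treat the uplink and the downlink. Section V evaluates the formulas, Section VI concludes, and the appendices contain the proofs.

## II. System Model

We use the model of [1]. All channel coefficients are i.i.d. $\mathcal{CN}(0,1)$ and constant within a block, and the noise has unit variance. The primary sends a Gaussian signal with a fixed covariance $Q_p$ and total power $P_p=\operatorname{tr}Q_p$. The secondary treats this signal as noise.

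There are $K$ protected antennas. Thus $K=N$ for a primary broadcast channel with $N$ users, and $K=M$ for a primary MAC with $M$ receive antennas. Antenna $j$ tolerates interference power $\Gamma_j\in(0,\bar\Gamma]$. The tolerances may depend on $n$. The antenna numbers, the powers and $\bar\Gamma$ are fixed.

When the secondary is a MAC, user $i$ has an $m\times t$ direct channel $H_i$ and a $K\times t$ cross channel $G_i$. In each block the transmit covariances $Q_i\succeq0$ must satisfy
$$\operatorname{tr}Q_i\le\rho\quad(1\le i\le n),\qquad \sum_{i=1}^n[G_iQ_iG_i^\dagger]_{jj}\le\Gamma_j\quad(1\le j\le K).\tag{1}$$
Let $G_s$ be the channel from the primary to the secondary base station, and let $Z=I+G_sQ_pG_s^\dagger$. The sum rate is
$$R=\log\det\Big(Z+\sum_iH_iQ_iH_i^\dagger\Big)-\log\det Z.\tag{2}$$
Let $R^*$ be the maximum of (2) subject to (1), with all channels known. We write $\mathcal R^{opt}_{mac}=\mathbb ER^*$ and $\mathcal R_I=\mathbb E\log\det Z$. Note that $\mathbb EZ=(1+P_p)I$.

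When the secondary is a broadcast channel, user $i$ has one antenna and channel $h_i^\dagger$, and the cross channel $G_p$ is $K\times m$. The transmit covariance must lie in
$$\mathcal Q=\{Q\succeq0:\ \operatorname{tr}Q\le P_s,\ [G_pQG_p^\dagger]_{jj}\le\Gamma_j\text{ for all }j\}.$$
We denote by $\mathcal R^{opt}_{bc}$ the mean of the per-block sum capacity under this constraint.

## III. Cognitive MAC Channel

Until Section III-D we assume $t\le K$, and we set $d=K-t+1$ and $\mu=\binom{m+d}{d+1}$. We first describe a scheme and bound its throughput from below. We then prove a matching upper bound and refine it.

### A. Achievable Scheme

The scheme charges a price $1/\epsilon_j$ per unit of interference at antenna $j$. The prices do not depend on the channels. They are given by the minimizer in
$$s=\frac1m\min_{\epsilon_1,\dots,\epsilon_K>0}\Big[\sum_j\frac{\Gamma_j}{\epsilon_j}+n\rho\mu\,e_d(\epsilon)\Big].\tag{3}$$
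The objective is strictly convex and coercive in $(\log\epsilon_j)_j$, so the minimizer exists and is unique. The quantity $s$ will turn out to be the received power per antenna.

Minimizing first over a common scale factor gives
$$s=\frac{d+1}{m}(n\rho\mu\Phi)^{\frac1{d+1}},\qquad \Phi=\min_\epsilon\ e_d(\epsilon)\Big(\frac1d\sum_j\frac{\Gamma_j}{\epsilon_j}\Big)^d.\tag{4}$$
For a common tolerance $\Gamma$, symmetry gives $\Phi=\binom Kd(K\Gamma/d)^d$. For arbitrary tolerances, $\Phi=\prod_j\Gamma_j$ when $t=1$, by the AM–GM inequality, and $\Phi=(\sum_j\sqrt{\Gamma_j})^2$ when $t=K$, by Cauchy–Schwarz.

At the minimizer of (3), define $\pi_j=\epsilon_j\,\partial_je_d/e_d$. Then $0<\pi_j\le1$ and $\sum_j\pi_j=d$, and stationarity gives
$$n\rho\mu\,e_d=\frac{ms}{d+1},\qquad \frac{\Gamma_j}{\epsilon_j}=\frac{ms}{d+1}\,\pi_j.\tag{5}$$
The largest $\epsilon_j$ has the largest $\pi_j$, which is at least $d/K$. Therefore
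$$\bar\epsilon=O(1/s),\qquad ne_d=\Theta(s).\tag{6}$$

Let $\mathcal J=\{j:\pi_j<s^{-1/4}\}$. In each block the scheme has three steps.

1. User $i$ restricts its beam $v$ to the subspace on which $[G_iv]_j=0$ for all $j\in\mathcal J$.
2. In that subspace it finds the unit vector maximizing $|H_iv|^2-\sum_j|[G_iv]_j|^2/\epsilon_j$. It takes this vector as $v_i$ if the maximum is positive, and sets $v_i=0$ otherwise.
3. With $\hat\Gamma_j=\rho\sum_i|[G_iv_i]_j|^2$, the base station announces $\beta=\min\{1,\min_j\Gamma_j/\hat\Gamma_j\}$. The users transmit with $Q_i=\beta\rho\,v_iv_i^\dagger$.

Step 3 enforces (1) in every block. For fixed tolerances, $\mathcal J$ is empty once $n$ is large.

*Remark 1:* Each user needs only its own channels and one eigenvector computation. An active user reports $K$ interference values, and the base station returns one scalar.

### B. Throughput Calculation

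The analysis rests on the mean of the maximum in Step 2. For $h\sim\mathcal{CN}(0,I_m)$, put $\mu_r(W)=\mathbb E(h^\dagger Wh)^r/r!$. In particular, $\mu_r(I)=\binom{m+r-1}{r}$ and $\mu_{d+1}(I)=\mu$.

**Lemma 1.** *Let $H$ and $G$ be the channels of one user, let $\frac12I\preceq W\preceq3I$, and let $0<\epsilon_j\le1$. The eigenvalues of $H^\dagger WH-G^\dagger\operatorname{diag}(\epsilon)^{-1}G$ have a joint density. The positive part $\phi$ of the largest one satisfies*
$$\mathbb E\phi=e_d\,\mu_{d+1}+e_{d+1}(3\mu_{d+2}-\mu_1\mu_{d+1})-e_1e_d\,\mu_{d+2}+O(\bar\epsilon^2e_d),\tag{7}$$
*where $\mu_r=\mu_r(W)$. Moreover, $\mathbb E\phi^k=O(e_d)$ for each fixed $k\ge1$. Both estimates are uniform in $W$ and $\epsilon$.*

*Proof:* See Appendix A.

Since $e_{r+1}\le K\bar\epsilon\,e_r$, the second and third terms of (7) are $O(\bar\epsilon e_d)$.

**Theorem 1.** *Consider a secondary MAC with an $m$-antenna base station, $n$ users with $t\le K$ antennas each, and arbitrary tolerances in $(0,\bar\Gamma]$. There is a constant $s_0$ such that, whenever $s\ge s_0$, the average throughput of the above scheme satisfies*
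$$\mathcal R_{mac}\ge m\log s-\mathcal R_I-O(s^{-1/4}).$$

*Proof:* See Appendix B.

*Remark 2:* Take $t=1$ and a fixed common tolerance. The rule of [1] activates at most $\bar k$ users, where $\rho\bar k=(n\rho\Gamma^K)^{1/(K+1)}$, and ignores their direct channels. By Jensen's inequality its throughput is at most $m\log(1+P_p+\rho\bar k)-\mathcal R_I$. Theorem 1 therefore improves on it asymptotically by at least
$$m\log\left[\frac{K+1}{m}\binom{m+K}{K+1}^{\frac1{K+1}}\right].$$
This is positive because the binomial coefficient is at least $m^{K+1}/(K+1)!$.

### C. Upper Bounds for Secondary Throughput

No choice of users, powers or covariances does better by more than a vanishing amount.

**Theorem 2.** *Under the assumptions of Theorem 1,*
$$\mathcal R^{opt}_{mac}\le m\log s-\mathcal R_I+O(1/s).$$
*Hence $\mathcal R^{opt}_{mac}=m\log s-\mathcal R_I+o(1)$ whenever $s\to\infty$.*

*Proof:* See Appendix C.

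For a common tolerance, the term of order $1/s$ can be found exactly.

**Theorem 3.** *Consider the same MAC with $\Gamma_1=\dots=\Gamma_K=\Gamma\le\bar\Gamma$ and $n\Gamma^d\to\infty$. Then*
$$\mathcal R^{opt}_{mac}=m\log s-\mathcal R_I+\frac\kappa s+o\Big(\frac1s\Big),\qquad \kappa=m(1+P_p)+\frac{K\Gamma}{d}\kappa_1-\frac\rho2\kappa_2,$$
*where, with $\nu=\frac{m+d+1}{d+2}$,*
$$\kappa_1=\frac{t-1}{d+1}(3\nu-m)-K\nu,\qquad \kappa_2=m^2-1+\nu\left[\frac{d+3}{d+1}+\frac{(d+1)(K-1)^2}{(K+1)(K+t-2)}\right].$$
*The last fraction is read as zero when $K=1$.*

*Proof:* See Appendix D.

*Remark 3:* The main setting of [1] is $t=1$ with $\Gamma$ fixed. There Theorem 3 reads
$$\mathcal R^{opt}_{mac}=\frac m{K+1}\log\left[n\rho\Gamma^K\binom{m+K}{K+1}\right]+m\log\frac{K+1}m-\mathcal R_I+\frac{\kappa+o(1)}s .$$
If also $m=K=1$, then $s=2\sqrt{n\rho\Gamma}$ and $\kappa=1+P_p-\Gamma-\rho$. Theorem 3 concerns the optimal scheduler; we do not claim that the rule of Section III-A attains the last term.

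Because Theorems 1 and 2 are uniform in the tolerances, they also determine how quickly the interference can be reduced.

**Corollary 1.** *Order the tolerances so that $\Gamma_1\ge\dots\ge\Gamma_K$. Uniformly in $n$ and the tolerances,*
$$\mathcal R^{opt}_{mac}=\frac m{d+1}\big[\log(n\Gamma_1\cdots\Gamma_d)\big]^++O(1).$$
*In particular, if every $\Gamma_j=\Theta(n^{-q})$ with $q\ge0$, the optimal growth is $\frac{m(1-qd)^+}{d+1}\log n$.*

*Proof:* Keeping only the indices $j\le d$ in (4) and applying AM–GM gives $\Phi\ge\Gamma_1\cdots\Gamma_d$. Choosing $\epsilon_j=\Gamma_j$ gives $\Phi\le\binom Kd(K/d)^d\,\Gamma_1\cdots\Gamma_d$. The case $s\ge s_0$ now follows from Theorems 1 and 2. If $s<s_0$, add users until $s_0\le s\le2s_0$. This cannot reduce the throughput, which is therefore $O(1)$ by Theorem 2. ∎

*Remark 4:* For $t=1$, Corollaries 1 and 2 in the arXiv text of [1] state the coefficient $\frac{m-qK}{K+1}$. For $m>1$ this exceeds our upper bound, and it should read $\frac{m(1-qK)^+}{K+1}$. The discrepancy comes from a factor $m$ dropped from the term $\frac{m}{K+1}\log(\rho\Gamma^K)$ in the last substitution of Appendix A there.

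### D. Discussion

Multi-antenna primary users are covered by counting each of their antennas among the $K$ constraints. Suppose instead that each of $N$ primary users limits the total interference on its $t_p$ antennas to $\Gamma$. Theorems 1 and 2 still hold, with $K=t_pN$ and $\Gamma_j=\Gamma/t_p$. Indeed, the equal split is feasible, and with equal prices the upper bound uses only the sum of the constraints. Thus the growth rate $\frac{m}{t_pN+2-t}\log n$ achieved in [1, Sec. III-D] is optimal for every $t\le t_pN$.

When $t>K$, every user can null all protected antennas, and this is optimal up to $o(1)$.

**Proposition 1.** *Let $t>K$, and let $\omega$ be the mean squared spectral norm of an $m\times(t-K)$ matrix with i.i.d. $\mathcal{CN}(0,1)$ entries. Then $\mathcal R^{opt}_{mac}=m\log(n\rho\omega/m)-\mathcal R_I+o(1)$.*

*Proof:* See Appendix C.

## IV. Cognitive Broadcast Channel

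### A. Achievable Scheme

For $x>0$, define
$$\Psi(x)=\max_{Q\in\mathcal Q}\log\det(I+xQ).$$
The base station chooses a maximizer $Q=\sum_{l=1}^mp_lv_lv_l^\dagger$ for $x=\log n$, with orthonormal $v_l$. It forms $m$ disjoint groups of $\lfloor n/m\rfloor$ users. Beam $v_l$ is sent with power $p_l$ to the user of group $l$ with the largest SINR on that beam.

### B. Throughput Calculation

**Theorem 4.** *Consider a secondary broadcast channel with an $m$-antenna base station and $n$ users. Uniformly in the tolerances,*
$$\mathcal R^{opt}_{bc}=\mathbb E\Psi(\log n)+O\Big(\frac{\log\log n}{\log n}\Big),$$
*and the above scheme attains this expression.*

*Proof:* See Appendix E.

**Corollary 2.** *If every $\Gamma_j=\Theta((\log n)^{-q})$ with $q\ge0$, then*
$$\mathcal R^{opt}_{bc}=\big[(m-K)^++(1-q)^+\min(m,K)\big]\log\log n+O(1).$$

*Proof:* Put $\gamma=(\log n)^{-q}$ and $A=I+G_p^\dagger G_p/\gamma$. Every $Q\in\mathcal Q$ has $\operatorname{tr}(AQ)\le C$ for a constant $C$, so $Q\preceq CA^{-1}$. Conversely, $cA^{-1}\in\mathcal Q$ for a small constant $c>0$. Hence $\Psi(\log n)=\log\det(I+A^{-1}\log n)+O(1)$.

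Each of the $(m-K)^+$ zero eigenvalues of $G_p^\dagger G_p$ contributes $\log(1+\log n)$. A nonzero eigenvalue $\lambda$ contributes $\log(1+\gamma\log n)$, up to an error of at most $|\log(\gamma+\lambda)|$. This error has bounded mean, because $\mathbb E|\log\lambda|<\infty$ for nonzero Wishart eigenvalues. ∎

*Remark 5:* The beams of [1] have equal power, so they are all attenuated as the tolerance shrinks. Corollary 2 shows that the resulting tradeoff is optimal exactly when $m\le K$.

## V. Numerical Results

We evaluate the formulas at the parameters of [1], namely $m=4$, $K=2$, $P_p=\rho=5$ and $\Gamma=2$. The table lists the uplink throughput plus $\mathcal R_I$, in nats, with remainder terms omitted. The entries come from the expansions, not from simulation.

| User antennas | Optimum (Theorem 3) | Upper bound for the rule of [1] |
|---|---|---|
| $t=1$ | $\frac43\log n+6.84-5.82\,n^{-1/3}$ | $\frac43\log n+3.99$ |
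| $t=2$ | $2\log n+9.21-3.72\,n^{-1/2}$ | $2\log n+4.61$ |

For $t=2$ the rule of [1] nulls one protected antenna, so the bound of Remark 2 applies with one constraint. The limiting gains are at least $2.8$ and $4.6$ nats. The third term decays slowly: for $t=1$ and $n=1000$ it is still $-0.58$ nats. In the downlink with $q=0.8$, the coefficient of $\log\log n$ rises from $0.8$ to $2.4$.

## VI. Conclusion

We determined the maximum average throughput of the cognitive uplink and downlink up to vanishing errors. In the uplink, the $\log\log n$ term in the earlier upper bound is unnecessary, and the converse extends to any number of user antennas. Using the direct channels yields an explicit constant gain. For a common tolerance we also found the first vanishing term. Finding that term for unequal tolerances remains open.

## Appendix A: Proof of Lemma 1

*Eigenvalue law.* The matrix in the lemma is unitarily invariant. Its diagonal entries are independent copies of $Y_1-Y_2$, where $Y_1=h^\dagger Wh$ and $Y_2=\sum_j|g_j|^2/\epsilon_j$. With $U$ uniform on the probability simplex in $\mathbb R^K$, the density of $Y_2$ is
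$$f_2(y)=e_K\frac{y^{K-1}}{(K-1)!}\,\mathbb E\exp\Big(-y\sum_j\epsilon_jU_j\Big),\qquad y>0.\tag{8}$$
Let $w$ be the density of $Y_1-Y_2$. The derivatives of $f_2$ of order below $K-1$ vanish at zero. Hence, for $j\le K-1$, the weak derivative $w_j=(-d/dx)^jw$ equals $\mathbb E[f_2^{(j)}(Y_1-x);\,Y_1>x]$. It decays exponentially in both directions.

Define polynomials $p_j$ by
$$\sum_{j\ge0}p_j(x)\tau^j=\frac{e^{x\tau}}{\mathbb Ee^{\tau(Y_1-Y_2)}}=e^{x\tau}\det(I-\tau W)\prod_l(1+\tau/\epsilon_l).\tag{9}$$
Then $p_j'=p_{j-1}$, $\int p_jw=\delta_{j0}$, and $p_j$ has leading coefficient $1/j!$. Integration by parts gives $\int p_jw_l=\delta_{jl}$.

As in [11], the unordered eigenvalues have density
$$\frac1{t!}\det[p_j(x_l)]\,\det[w_j(x_l)],\qquad 0\le j<t,\quad 1\le l\le t.\tag{10}$$
To verify this, write $\Delta$ for the Vandermonde determinant. The Harish-Chandra–Itzykson–Zuber formula [15] states that, for Haar unitary $V$,
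$$\mathbb E\,e^{i\operatorname{tr}(\operatorname{diag}(\tau)V\operatorname{diag}(x)V^\dagger)}=\Big(\prod_{j<t}j!\Big)\frac{\det[e^{i\tau_kx_l}]}{\Delta(i\tau)\Delta(x)}.$$
Integrate this against (10), using $\det[p_j(x_l)]=\Delta(x)/\prod_{j<t}j!$. The result is
$$\frac{\det[(i\tau_k)^j\hat w(\tau_k)]}{\Delta(i\tau)}=\prod_k\hat w(\tau_k),$$
where $\hat w$ is the characteristic function of $w$. This is the characteristic function of our matrix at $\operatorname{diag}(\tau)$. Unitary invariance and uniqueness of Fourier transforms prove (10).

By biorthogonality [16], the one-point and two-point correlation functions are $L(x,x)$ and $L(x,x)L(y,y)-L(x,y)L(y,x)$, where
$$L(x,y)=\sum_{j<t}p_j(x)w_j(y).$$

*Expansion.* For $y>0$, let $T_r(y)=\mathbb E[(Y_1-y)^r;\,Y_1>y]/r!$. Then
$$\int_0^\infty y^kT_r(y)\,dy=k!\,\mu_{r+k+1}.\tag{11}$$
Since $Y_1\le3|h|^2$, we have $\mathbb E[(1+Y_1)^{K+1};\,Y_1>y]=O(e^{-y/4})$. For $0\le a\le\bar\epsilon$, the function $e^{-ay}-1+ay$ and all its derivatives are bounded in modulus by $\bar\epsilon^2(1+y)^2$. Using these facts and $\mathbb EU_j=1/K$ in (8), we get
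$$w_j(y)/e_K=T_{K-1-j}(y)-e_1T_{K-j}(y)+O(\bar\epsilon^2e^{-y/4}).$$

Next, $e_K\prod_l(1+\tau/\epsilon_l)=\sum_re_{K-r}\tau^r$. For $x>0$ and $j<t$, (9) therefore gives
$$e_Kp_j(x)=e_{K-j}+e_{K-j+1}(x-\mu_1)+O\big(\bar\epsilon^2e_{K-j}(1+x)^t\big).$$
Only $j=t-1$ and $j=t-2$ contribute to $L$ above order $\bar\epsilon^2e_d$. Thus, for $x,y>0$,
$$\begin{aligned}L(x,y)={}&e_dT_{d-1}(y)+e_{d+1}\big[(x-\mu_1)T_{d-1}(y)+T_d(y)\big]-e_1e_dT_d(y)\\&+O\big(\bar\epsilon^2e_d(1+x)^te^{-y/4}\big).\end{aligned}\tag{12}$$
This includes $t=1$, where $e_{d+1}=0$.

By (11) and (12), $\mathbb E\sum_lx_l^+=\int_0^\infty xL(x,x)\,dx$ equals the right side of (7). Likewise, $\mathbb E\phi^k\le\int_0^\infty x^kL(x,x)\,dx=O(e_d)$. Finally,
$$0\le\sum_lx_l^+-\phi\le\sum_{k\ne l}x_k\mathbf 1\{x_k>0,\ x_l>0\}.$$
The leading term of (12) cancels in the two-point function. The right side therefore has mean $O(\bar\epsilon e_d^2)=O(\bar\epsilon^2e_d)$, which proves (7). ∎

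## Appendix B: Proof of Theorem 1

*One user.* Fix $\epsilon$ with $\bar\epsilon\le1/4$. For a beam $v$, write $y=Hv$ and $z=\operatorname{diag}(\epsilon)^{-1/2}Gv$. For $\theta=(W,u)$, with $W$ Hermitian and $u\in\mathbb R^K$, define the convex function
$$\varphi(\theta)=\max_{|v|\le1}\Big[y^\dagger Wy-\sum_ju_j|z_j|^2\Big].$$
Let $\theta_0=(I,\mathbf 1)$, and let $\mathcal B$ be the ball of radius $1/2$ about $\theta_0$.

Put $\psi=\varphi(3I,\frac12\mathbf 1)$. A maximizer for any $\theta\in\mathcal B$ has $|z|^2\le3|y|^2$, and hence $\psi\ge\frac32|y|^2$. Thus $|y|^2+|z|^2\le3\psi$. Together with Lemma 1, this gives
$$\varphi\text{ is }3\psi\text{-Lipschitz on }\mathcal B,\qquad \mathbb E\psi^k=O(e_d).\tag{13}$$

From now on, $y$ and $z$ belong to the maximizer at $\theta_0$. By Lemma 1, this maximizer is almost surely unique up to a phase. The gradient of $\varphi$ at $\theta_0$ is then
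$$X=(yy^\dagger,-|z_1|^2,\dots,-|z_K|^2).$$
On $\mathcal B$, Lemma 1 gives
$$\mathbb E\varphi(\theta)=\mu_{d+1}(W)\,e_d(\epsilon_1/u_1,\dots,\epsilon_K/u_K)+O(\bar\epsilon e_d).\tag{14}$$
The main term has second derivatives $O(e_d)$. By convexity, each coordinate of $X$ lies between the backward and forward difference quotients of $\varphi$. Taking step $\sqrt{\bar\epsilon}$ and using (14), we obtain
$$\mathbb Eyy^\dagger=\frac{d+1}m\mu e_d\,I+O(\sqrt{\bar\epsilon}\,e_d),\qquad \mathbb E|z_j|^2=\mu\,\epsilon_j\partial_je_d+O(\sqrt{\bar\epsilon}\,e_d).\tag{15}$$
Here $\nabla\mu_{d+1}(I)=\frac{d+1}{m}\mu I$, by unitary invariance and homogeneity.

*Nulling.* Now let $\epsilon$ be the minimizer of (3), and take $s_0>K^4$. Since $\pi_j\le1$ and $\sum_j\pi_j=d$, at least $d$ indices lie outside $\mathcal J$. Hence $|\mathcal J|\le t-1$.

Choose an orthonormal basis of the subspace in Step 1 using only the nulled rows. In this basis the remaining channels are again i.i.d. Gaussian, with $t-|\mathcal J|$ antennas and $K-|\mathcal J|$ constraints. The value of $d$ is unchanged, so (13) and (15) apply with $\epsilon_j$ deleted for $j\in\mathcal J$. The deletion does not increase any $\partial_je_d$. It reduces $e_d$ by a fraction at most $\sum_{j\in\mathcal J}\pi_j\le Ks^{-1/4}$.

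*Received signal.* Let $S=\rho\sum_iy_iy_i^\dagger$ and $\delta_S=|S/s-I|$. By (5), (6) and (15), $\mathbb ES/s=I+O(s^{-1/4})$. Independence and (13) give $\mathbb E|S-\mathbb ES|^2=O(s)$. Hence $\mathbb E\delta_S^2=O(s^{-1/2})$.

The quantity $\log\det(I+S)$ is nonnegative, and it is at least $m\log s-2m\delta_S$ when $\delta_S\le1/2$. By Markov's inequality,
$$\mathbb E\log\det(I+S)\ge m\log s-2m\,\mathbb E\delta_S-4m(\log s)\,\mathbb E\delta_S^2.\tag{16}$$
The right side is $m\log s-O(s^{-1/4})$.

*Back-off.* For $j\in\mathcal J$ we have $\hat\Gamma_j=0$. For $j\notin\mathcal J$, the same estimates show that $\hat\Gamma_j/\epsilon_j=\rho\sum_i|z_{ij}|^2$ has mean at most $\Gamma_j/\epsilon_j+O(\sqrt s)$ and variance $O(s)$. By (5), $\Gamma_j/\epsilon_j\ge ms^{3/4}/(d+1)$ for these $j$. Therefore
$$\mathbb E\log(1/\beta)\le\sum_j\mathbb E(\hat\Gamma_j/\Gamma_j-1)^+=O(s^{-1/4}).$$
Since $Z+\beta S\succeq\beta(I+S)$, this bound and (16) prove the theorem. ∎

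## Appendix C: Proofs of Theorem 2 and Proposition 1

Take any $t$ and any positive $\epsilon$. Let $M_i=H_i^\dagger H_i-G_i^\dagger\operatorname{diag}(\epsilon)^{-1}G_i$ and $\phi_i=\lambda_{\max}(M_i)^+$. All covariances obeying (1) satisfy
$$\sum_i\operatorname{tr}(H_iQ_iH_i^\dagger)\le\sum_j\frac{\Gamma_j}{\epsilon_j}+\sum_i\operatorname{tr}(M_iQ_i)\le\sum_j\frac{\Gamma_j}{\epsilon_j}+\rho\sum_i\phi_i.$$
The bound $\det A\le(\operatorname{tr}A/m)^m$ and Jensen's inequality give
$$\mathcal R^{opt}_{mac}+\mathcal R_I\le m\log\Big(1+P_p+\frac1m\Big[\sum_j\frac{\Gamma_j}{\epsilon_j}+n\rho\,\mathbb E\phi_1\Big]\Big).\tag{17}$$

For $t\le K$, use the minimizer of (3). By (6) and Lemma 1, the square bracket is $ms+O(n\bar\epsilon e_d)=ms+O(1)$. This proves Theorem 2.

For $t>K$, let all $\epsilon_j$ decrease to zero together. By compactness, $\phi_1$ decreases to $\max\{|H_1v|^2:|v|\le1,\ G_1v=0\}$, whose mean is $\omega$. Dominated convergence gives $\mathbb E\phi_1\to\omega$. Letting first $n\to\infty$ and then $\epsilon\to0$ in (17) yields the upper bound in Proposition 1.

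For the lower bound, let every user transmit at full power along its best beam in $\ker G_i$. The received covariance has mean $(n\rho\omega/m)I$, by unitary invariance, and variance $O(n)$. Now apply (16) with $n\rho\omega/m$ in place of $s$. ∎

## Appendix D: Proof of Theorem 3

We keep the one-user notation of Appendix B, with no nulling. By (5), all $\epsilon_j$ equal
$$\varepsilon=\frac{(d+1)K\Gamma}{mds}=O(1/s).$$
We write $R^*$ as the minimum of a random convex function and compute how far that minimum lies below the value at $\theta_0$.

*Step 1: Duality.* For $W\succ0$ and $u\ge0$, define
$$F(\theta)=\frac1s\Big[\operatorname{tr}(WZ)+\frac\Gamma\varepsilon\sum_ju_j+\rho\sum_i\varphi_i(\theta)\Big]-\log\det W.$$
This is the maximum, over $Q_i\succeq0$ with $\operatorname{tr}Q_i\le\rho$, of
$$\frac1s\operatorname{tr}\Big[W\Big(Z+\sum_iH_iQ_iH_i^\dagger\Big)\Big]-\log\det W+\frac1{s\varepsilon}\sum_ju_j\Big(\Gamma-\sum_i[G_iQ_iG_i^\dagger]_{jj}\Big).$$
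The expression is continuous, convex in $\theta$, and affine in the $Q_i$, which range over a compact convex set. By the minimax theorem, the maximum and the infimum over $\theta$ can be exchanged. The infimum over $u$ enforces (1), and $\min_W[\operatorname{tr}(WA)/s-\log\det W]=m+\log\det(A/s)$. Hence
$$R^*+\log\det Z=m\log s-m+F(\theta_0)-D,\qquad D=F(\theta_0)-\inf F\ge0.\tag{18}$$

*Step 2: The mean of $F$.* Lemma 1 and (5) give, uniformly on $\mathcal B$,
$$\mathbb EF(\theta)=f(\theta)+\frac{1+P_p}s\operatorname{tr}W+\varepsilon f_1(\theta)+O(\varepsilon^2),\tag{19}$$
where $f_1$ is smooth and independent of $n$ and $\Gamma$, and
$$f(\theta)=-\log\det W+\frac m{d+1}\left[\frac dK\sum_ju_j+\frac{\mu_{d+1}(W)}\mu\,\frac{e_d(1/u_1,\dots,1/u_K)}{\binom Kd}\right].$$
We have $f(\theta_0)=m$. Since $\mu_{d+2}(I)=\nu\mu$ and $\binom K{d+1}/\binom Kd=\frac{t-1}{d+1}$, formula (7) gives $f_1(\theta_0)=\frac m{d+1}\kappa_1$. Thus
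$$\mathbb EF(\theta_0)=m+\frac1s\Big[m(1+P_p)+\frac{K\Gamma}d\kappa_1\Big]+O(s^{-2}).$$
By (18), it remains to prove that $s\,\mathbb ED\to\rho\kappa_2/2$.

*Step 3: The Hessian of $f$.* Write a displacement as $x=(aI+A,\ b\mathbf 1+c)$, with $\operatorname{tr}A=0$ and $\sum_jc_j=0$. When $K=1$, the terms arising from $c$ are absent throughout.

The ratio $\mu_{d+1}(W)/\mu$ is the mean of $(v^\dagger Wv)^{d+1}$ over uniform unit vectors $v\in\mathbb C^m$. To second order it equals
$$1+(d+1)a+\frac{d(d+1)}2\Big(a^2+\frac{|A|^2}{m(m+1)}\Big).$$
The ratio $e_d(1/u)/\binom Kd$ is the mean of $\prod_{j\in J}u_j^{-1}$ over $d$-element sets $J$. To second order it equals
$$1-db+\frac{d(d+1)}2b^2+\frac{d(K+t-2)}{2K(K-1)}|c|^2.$$
The linear terms of $f$ cancel, and $f(\theta_0+x)=m+\frac12\mathcal H(x)+O(|x|^3)$, where
$$\mathcal H(x)=ma^2+md(a-b)^2+\frac{m+d+1}{m+1}|A|^2+\frac{md(K+t-2)}{(d+1)K(K-1)}|c|^2.$$
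This form is positive definite. Define its dual norm by $\|X\|_*^2=\sup_x[2\langle X,x\rangle-\mathcal H(x)]$.

Put $\eta=|y|^2$ and $\zeta=|z|^2$. Then
$$\langle X,x\rangle=a(\eta-\zeta)+(a-b)\zeta+y^\dagger Ay-\sum_jc_j|z_j|^2,$$
and therefore
$$\begin{aligned}\|X\|_*^2={}&\frac{(\eta-\zeta)^2}m+\frac{\zeta^2}{md}+\frac{(m^2-1)\eta^2}{m(m+d+1)}\\&+\frac{(d+1)K(K-1)}{md(K+t-2)}\Big(\sum_j|z_j|^4-\frac{\zeta^2}K\Big).\end{aligned}\tag{20}$$

*Step 4: Moments of the gradient.* We claim that
$$\frac{n\rho}s\,\mathbb E[\eta^{2-k}\zeta^k]\to m(m+d+1)\frac d{d+k},\qquad k=0,1,2.\tag{21}$$
We compare the optimal beam with the least right singular vector $v_0$ of $G$.

The eigenvalues of $G^\dagger G$ have the Wishart density $\Delta(\lambda)^2\prod_l\lambda_l^{d-1}e^{-\lambda_l}/C_{t,d-1}$, where $C_{t,r}=\prod_{j=1}^tj!\,(j+r-1)!$. Integrating out the larger eigenvalues shows that the density of the smallest one is at most
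$$\frac{t\,C_{t-1,d+1}}{C_{t,d-1}}\lambda^{d-1}=\binom Kd\frac{\lambda^{d-1}}{(d-1)!},$$
and is asymptotic to this as $\lambda\to0$. Also, $|Hv_0|^2$ is Gamma$(m,1)$ and independent of $G$.

Let $(\eta_0,\zeta_0)=(|Hv_0|^2,|Gv_0|^2/\varepsilon)$ if the first entry exceeds the second, and $(0,0)$ otherwise. Put $\phi_0=\eta_0-\zeta_0$. Dominated convergence gives
$$\mathbb E\phi_0\sim\mu e_d,\qquad \mathbb E[\eta_0^{2-k}\zeta_0^k]\sim\mu e_d\,\frac{d(d+1)(m+d+1)}{d+k},\qquad \mathbb E\eta_0^3=O(e_d).\tag{22}$$
Now $\phi=\varphi(\theta_0)=\eta-\zeta$ satisfies $\phi\ge\phi_0$ and $\mathbb E\phi\sim\mu e_d$. Hence $\mathbb E|\phi-\phi_0|=o(e_d)$.

For fixed $0<\delta<1/2$, let $\varphi_\pm=\varphi((1\pm\delta)I,\mathbf 1)$. Testing both beams gives $\varphi_\pm\ge\max(\phi\pm\delta\eta,\ \phi_0\pm\delta\eta_0)$, so
$$\delta|\eta-\eta_0|\le\varphi_++\varphi_--\phi-\phi_0.$$
By (14) and (22), the right side has mean $(O(\delta^2)+o(1))e_d$. Since $\delta$ is arbitrary, $\mathbb E|\eta-\eta_0|=o(e_d)$, and then also $\mathbb E|\zeta-\zeta_0|=o(e_d)$.

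Both differences have third absolute moments $O(e_d)$, by (13) and (22). By Cauchy–Schwarz their second moments are $o(e_d)$. The second moments in (22) therefore hold for $(\eta,\zeta)$ as well, and (5) gives (21).

Replacing $G$ by $VG$, with $V$ unitary, leaves the optimal beam unchanged. Hence $z$ is uniform on its sphere given $\zeta$, and
$$\mathbb E\Big[\sum_j|z_j|^4-\frac{\zeta^2}K\Big]=\frac{K-1}{K(K+1)}\,\mathbb E\zeta^2.$$
Substituting in (20), term by term, yields
$$\frac{n\rho}s\,\mathbb E\|X\|_*^2\to\frac{2\nu}{d+1}+\nu+(m^2-1)+\nu\frac{(d+1)(K-1)^2}{(K+1)(K+t-2)}=\kappa_2.$$

Define $\xi=\rho s^{-1/2}\sum_i(X_i-\mathbb EX_i)$. For i.i.d. centered real variables $Y_i$,
$$\mathbb E\Big(\sum_iY_i\Big)^4\le n\mathbb EY_1^4+3(n\mathbb EY_1^2)^2.\tag{23}$$
Using (6), (13), (23) and $\mathbb EX=O(e_d)$, we conclude that
$$\mathbb E\|\xi\|_*^2\to\rho\kappa_2,\qquad \mathbb E|\xi|^4=O(1).\tag{24}$$

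*Step 5: Quadratic approximation.* Fix $x$ and put $h=x/\sqrt s$. The remainder
$$r(h)=\varphi(\theta_0+h)-\varphi(\theta_0)-\langle X,h\rangle$$
satisfies $0\le r(h)\le6\psi|h|$. By (14), $\mathbb Er(h)\le\mathbb E[r(h)+r(-h)]=O(e_d/s)$. By (13), $\mathbb Er(h)^3=O(e_ds^{-3/2})$. Cauchy–Schwarz then gives $n\,\mathbb Er(h)^2=O(s^{-1/4})$.

Consider the convex function $\Lambda_n(x)=s[F(\theta_0+x/\sqrt s)-F(\theta_0)]$. By (19), its mean tends to $\frac12\mathcal H(x)$. Its centered part is $\langle\xi,x\rangle+\rho\sum_i(r_i-\mathbb Er_i)$, plus a term from $Z$ of variance $O(1/s)$. Thus, for each $x$,
$$\Lambda_n(x)-\langle\xi,x\rangle\to\tfrac12\mathcal H(x)\quad\text{in probability}.$$

The convexity lemma [14] states that if random convex functions converge pointwise in probability to a finite deterministic function, the convergence is uniform on compact sets, in probability. Since $\xi$ is tight, $\Lambda_n$ is positive on a sufficiently large fixed sphere with probability arbitrarily close to one. On that event its infimum is attained inside the sphere, because $\Lambda_n(0)=0$. Consequently,
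$$sD-\tfrac12\|\xi\|_*^2\to0\quad\text{in probability}.\tag{25}$$

*Step 6: Uniform integrability.* To take expectations in (25), we use a deterministic fact. There are a finite subset $\mathcal N$ of the open ball $\{|x|<2\}$ and a number $\delta_0>0$ with the following property. If $B$ is convex on a convex set containing that ball, and $|B-\frac12\mathcal H|\le\delta_0$ on $\mathcal N$, then $\inf B\ge-1$.

If this were false, some sequence of convex functions with infima below $-1$ would converge to $\frac12\mathcal H$ on a countable dense subset of the ball. Such convergence is uniform on compact subsets [17, Thm. 10.8]. Eventually the functions would be larger on the unit sphere than at zero. Their infima would then be attained in the unit ball and would tend to zero, a contradiction.

Apply this fact to $B(x)=\sigma^{-2}[F(\theta_0+\sigma x)-F(\theta_0)]$, with $0<\sigma\le1/4$. For $x\in\mathcal N$, (19), (13) and (23) give
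$$\mathbb EB(x)=\tfrac12\mathcal H(x)+O(\sigma)+O\Big(\frac1{s\sigma^2}\Big),\qquad \mathbb E|B(x)-\mathbb EB(x)|^4=O\Big(\frac1{(s\sigma^2)^2}\Big).$$
The event $D>\sigma^2$ is the event $\inf B<-1$. Put $\tau=s\sigma^2$. Markov's inequality and a union bound over $\mathcal N$ give constants $C,\tau_0,\sigma_0>0$ such that
$$\mathbb P(sD>\tau)\le C\tau^{-2}\qquad\text{for }\tau_0\le\tau\le\sigma_0^2s.\tag{26}$$
Hence $sD\,\mathbf 1\{D\le\sigma_0^2\}$ is uniformly integrable.

For the remaining part, the left side of (18) is nonnegative, so $D\le F(\theta_0)+m\log s$. By (13) and (23), $\mathbb EF(\theta_0)^4=O(1)$. Hölder's inequality and (26) now give
$$\mathbb E[sD;\ D>\sigma_0^2]\le s\cdot O(\log s)\cdot O(s^{-3/2})\to0.$$
Thus $sD$ is uniformly integrable, and so is $\|\xi\|_*^2$ by (24). Equations (24) and (25) imply $s\,\mathbb ED\to\rho\kappa_2/2$, which completes the proof. ∎

## Appendix E: Proof of Theorem 4

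For $Q\succeq0$ and $c\ge1$,
$$\log\det(I+cxQ)\le\log\det(I+xQ)+m\log c.\tag{27}$$

*Upper bound.* Let $h_{max}=\max_i|h_i|^2$, and let $x_s$ be the transmitted signal. Consider a receiver that observes $\sqrt{h_{max}}\,x_s$ in unit white Gaussian noise. It can simulate the output of any user $i$ by multiplying by $h_i^\dagger/\sqrt{h_{max}}$ and adding independent noise. It can therefore decode every message, so the sum capacity is at most $\Psi(h_{max})$. By (27),
$$\mathcal R^{opt}_{bc}\le\mathbb E\Psi(\log n)+\frac{m\,\mathbb E(h_{max}-\log n)^+}{\log n}.$$
With $a=\log n+m\log\log n$, we have
$$\mathbb E(h_{max}-a)^+\le n\,\mathbb E(|h_1|^2-a)^+=O(na^{m-1}e^{-a})=O(1).$$
Hence $\mathbb E(h_{max}-\log n)^+=O(\log\log n)$, as required.

*Lower bound.* Condition on $G_p$, which fixes $Q$. Let $g_i^\dagger$ be the channel from the primary to user $i$. The SINR of this user on beam $l$ is $p_lY_i$, where
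$$Y_i=\frac{|h_i^\dagger v_l|^2}{1+\sum_{k\ne l}p_k|h_i^\dagger v_k|^2+g_i^\dagger Q_pg_i}.$$
The numerator is exponential and independent of the denominator. With $b=m-1+\operatorname{rank}Q_p$,
$$\mathbb P(Y_i>x)=\frac{e^{-x}}{\det(I+xQ_p)\prod_{k\ne l}(1+p_kx)}\ge\frac{e^{-x}}{(1+(P_s+P_p)x)^b}.$$
At $x=\log n-(b+1)\log\log n$, this is at least a constant times $(\log n)/n$. So group $l$ contains a user with $Y_i>x$ with probability at least $1-n^{-c}$, for a constant $c>0$.

The conditional throughput is therefore at least $(1-n^{-c})\log\det(I+xQ)$. By (27) and $\Psi(\log n)\le m\log(1+P_s\log n)$, this is at least $\Psi(\log n)-O(\log\log n/\log n)$, uniformly in $G_p$ and the tolerances. Averaging over $G_p$ completes the proof. ∎
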